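\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathfrak B}
\def\Cor{\mathcal C}
\def\Res{\mathcal R}
\def\X{\mathbf X}
\def\Lin{\mathscr L}
\def\eps{\varepsilon}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Continuous resonance spectra of Morse--Bott gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations of Morse--Smale gradient flows are governed by a discrete set of Pollicott--Ruelle resonances. When critical points are replaced by critical manifolds, the eigenvalues of the Hessian vary, cross, and pass through resonances, and this description breaks down. We determine the long time behavior to all orders for every Morse--Bott function on a closed manifold and every metric satisfying a transversality condition that holds for a dense set of metrics. Nothing is assumed about the form of the metric near the critical set. Each correlation is asymptotic to the Laplace transform of a distribution on the real line. The joint support of these distributions is an explicit locally finite union of intervals, and the resolvent continues holomorphically to the plane cut along the corresponding set. The continuation is meromorphic exactly when the eigenvalues are locally constant. We also prove that differential forms converge under the flow and find the optimal exponential rate.
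\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

The purpose of this paper is to find the Pollicott--Ruelle spectrum of the gradient flow of a Morse--Bott function, and to expand the correlations of the flow to all orders as time tends to infinity. We first recall what happens when the critical points are isolated, and show by an example why the answer must take another form when they are not.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, let $f$ be a nonconstant smooth function, and let $\varphi_t$ be the flow of $X=-\grad f$. The correlation of a smooth function $u$ and a smooth density $v$ is
\begin{equation*}
\Cor_{u,v}(t)=\int_M (u\circ\varphi_t)\,v ,
\end{equation*}
and there is a similar definition for differential forms. Suppose that $f$ is a Morse function, that Smale's transversality condition holds, and that $X$ is smoothly linearizable at its zeros. Dang and Rivi\`ere \cite{DR} proved that then
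\begin{equation}\label{Discrete}
\Cor_{u,v}(t)\sim\sum_{\lambda,l}c_{\lambda,l}(u,v)\,t^le^{-\lambda t},\qquad t\to\infty ,
\end{equation}
where $\lambda$ runs through nonnegative integer combinations of the moduli of the Hessian eigenvalues at a critical point. The Laplace transform of $\Cor_{u,v}$ is therefore meromorphic in $\C$. Its poles are the Pollicott--Ruelle resonances.

Now take $f=1-\cos x$ on the torus with the metric $dx^2/\lambda(y)+dy^2$, where $\lambda(y)=3+\cos y$. The critical set consists of two nondegenerate circles, and $X=-\lambda(y)\sin x\,\partial_x$. If $u=\sin x$ and $v=h(x)\,dx\,dy$ with $0\le h\in C_c^\infty(0,\pi)$, $h\neq0$, then
\begin{equation*}
\Cor_{u,v}(t)=c\int_0^{2\pi}e^{-t\lambda(y)}\,dy+O(e^{-6t}),\qquad c>0 .
\end{equation*}
The Laplace transform of the first term is $2\pi c\,((z+2)(z+4))^{-1/2}$. So \eqref{Discrete} fails, and a cut has taken the place of a pole.

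In this example the variables separate. In general there are three difficulties. The eigenvalues of the Hessian cross, so neither they nor their eigenspaces need be smooth. They pass through resonances, which obstruct smooth linearization. Finally, an orbit may linger near several critical manifolds, and the exponents it meets at one of them depend on the time it spent near the others.

\medskip
We shall treat all Morse--Bott functions. Thus the critical set $F$ is a disjoint union of closed connected submanifolds $F_i$, and the kernel of the Hessian at $y\in F$ is $T_yF$. We write $\lambda_j(y)$ for the moduli of the nonzero eigenvalues of the Hessian, and $\Lambda(y)$ for the sum of the moduli of the negative ones.

To cover functions and forms at once, let $E\to M$ be a complex vector bundle and $\X$ a linear operator on $C^\infty(M;E)$ with $\X(hu)=(Xh)u+h\X u$ for $h\in C^\infty(M)$. At $y\in F$ we have $(\X u)(y)=G(y)u(y)$ for an endomorphism $G(y)$ of $E_y$. We assume throughout that these endomorphisms have real eigenvalues, as they do for the Lie derivative on forms. Put
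\begin{equation*}
U_t=e^{t\X},\qquad \Cor_{u,v}(t)=\int_M\langle U_tu,v\rangle ,
\end{equation*}
where $u$ is a smooth section of $E$ and $v$ a smooth density with values in $E^*$. Define
\begin{equation}\label{ResSet}
\Res_y=\Big\{\Lambda(y)-\gamma+\sum_j\alpha_j\lambda_j(y):\gamma\in\spec G(y),\ \alpha_j\in\N_0\Big\},\qquad
\Res=\bigcup_{y\in F}\Res_y .
\end{equation}
The set $\Res$ is bounded below and is a locally finite union of compact intervals, some of which may be points.

Our main result (Theorems~\ref{Expansion} and \ref{Spectrum}) is that, under the transversality condition of Definition~\ref{Transversal}, there is a unique distribution $\mu_{u,v}$ supported in $\Res$ such that
\begin{equation}\label{Continuous}
\Cor_{u,v}(t)\sim\langle\mu_{u,v},e^{-t\lambda}\rangle
\end{equation}
to every exponential order, and that $\supp\mu_{u,v}=\Res$ for generic $u$ and $v$. No linearizability, nonresonance, or constant multiplicity is assumed.

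\medskip
Section~\ref{sec-Transversality} discusses transversality and shows that it holds for a dense set of metrics. Section~\ref{sec-Expansions} develops a calculus for expansions of the form \eqref{Continuous}. The point there is that products add the supports of the distributions, whereas convolutions in time only take their union.

The local theory occupies Sections~\ref{sec-LocalFlow} and \ref{sec-LocalExpansion}. The endpoints of an orbit segment passing near $F$ satisfy transport equations in the duration of the segment. The linear part of these equations involves only the contraction along the stable manifold, and this lets us gain one exponential order at a time without a normal form.

In Section~\ref{sec-Global} we write $U_t$ as a finite sum of convolutions of local pieces and prove \eqref{Continuous}. The spectrum and the continuation of the resolvent are the subject of Section~\ref{sec-Spectrum}. Section~\ref{sec-Forms} specializes to differential forms.

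Some comments on earlier work are in order. Resonances of hyperbolic flows go back to Pollicott \cite{Pollicott} and Ruelle \cite{Ruelle}. The results closest to ours are those of Dang and Rivi\`ere \cite{DR,DR2}; see also Meddane \cite{Meddane} for Axiom~A flows and Morescalchi \cite{Morescalchi} for flag manifolds. Frenkel, Losev, and Nekrasov \cite{FLN} studied gradient flows coming from $\C^*$-actions on K\"ahler manifolds, where the exponents are integers. In all these settings the spectrum is discrete. Convergence of $\varphi_t^*$ in the sense of currents was proved by Harvey and Lawson \cite{HL} for Morse functions and by Latschev \cite{Latschev} for Morse--Bott functions, with metrics of a special form near the critical set. Minervini \cite{Minervini} removed that restriction for Morse functions. We know of no earlier description of the spectrum, or of the terms beyond the limit, when the Hessian eigenvalues vary.

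As for techniques, the coordinates of Section~\ref{sec-LocalFlow} are Fenichel's \cite{Fenichel}. The boundary value problem there is Shilnikov's \cite{Shilnikov}, and Lemma~\ref{BVP} is a version of estimates of Deng \cite{Deng} and Schecter \cite{Schecter}. Encoding variable exponents by functionals is the idea behind Schulze's continuous asymptotics \cite{Schulze}. As in Krainer and Mendoza \cite{KM}, we handle a variable generator by resolvent integrals, over neighborhoods on which its eigenvalues form small clusters.

\section{Transversality}\label{sec-Transversality}

We use the stable manifold theorem in the following form \cite{AB,HPS}. The sets $W^s(F_i)$ and $W^u(F_i)$ of points that tend to $F_i$ as $t\to+\infty$ and as $t\to-\infty$ are smooth submanifolds. The maps $\pi_\pm(q)=\lim_{t\to\pm\infty}\varphi_t(q)$ are smooth submersions of $W^s(F_i)$ and $W^u(F_i)$, respectively, onto $F_i$. Their fibers are tangent at $y\in F_i$ to the positive and negative spectral subspaces of the Hessian. We write $W^s$ and $W^u$ for the manifolds through the point under consideration.

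\begin{definition}\label{Transversal}
The pair $(f,g)$ is \emph{transversal} if the following conditions hold.
\begin{enumerate}[(a)]
\item All intersections $W_{ij}=W^u(F_i)\cap W^s(F_j)$ are transversal.
\item For every sequence $i_0,\dots,i_l$ the map
\begin{equation*}
W_{i_0i_1}\times\dots\times W_{i_{l-1}i_l}\to\prod_{j=1}^{l-1}(F_{i_j}\times F_{i_j}),\qquad
(q_j)\mapsto(\pi_+q_j,\pi_-q_{j+1})_j ,
\end{equation*}
is transversal to the product of the diagonals.
\end{enumerate}
\end{definition}

For a Morse function this is Smale's condition. In general it is the condition used in \cite{Zhou}. It follows from the condition of \cite{AB} that the fibers of $\pi_-$ be transversal to the stable manifolds. We shall need it in dual form.

\begin{lemma}\label{Dual}
The pair $(f,g)$ is transversal if and only if it has the following property. Let $q_1,\dots,q_l\in M$ satisfy $\pi_+q_j=\pi_-q_{j+1}$ for $j<l$. Let $\zeta_j\in T^*_{q_j}M$ and $\eta_j\in T^*_{\pi_+q_j}F$, with $\eta_l=0$, and put $\eta_0=0$. If
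\begin{equation}\label{Chain}
\zeta_j|_{TW^u}=\pi_-^*\eta_{j-1},\qquad \zeta_j|_{TW^s}=\pi_+^*\eta_j,\qquad j=1,\dots,l,
\end{equation}
then all $\zeta_j$ vanish.
\end{lemma}

\begin{proof}
The case $l=1$ is (a). Assume (a). Then (b) fails exactly when, for some such points, there are $\eta_j$, not all zero, with $\pi_-^*\eta_{j-1}=\pi_+^*\eta_j$ on $T_{q_j}W^u\cap T_{q_j}W^s$ for every $j$. These equalities are the condition for \eqref{Chain} to have a solution $(\zeta_j)$. Since $TW^u+TW^s=TM$ and $\pi_\pm$ are submersions, that solution vanishes if and only if all $\eta_j$ do.
\end{proof}

The conditions \eqref{Chain} are preserved when any $(q_j,\zeta_j)$ is moved by the flow. The next result is known (compare \cite{Frauenfelder,Zhou}), and we include a short proof.

\begin{proposition}\label{Dense}
For every Morse--Bott function $f$, the metrics $g$ for which $(f,g)$ is transversal are dense in the $C^\infty$ topology.
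\end{proposition}

\begin{proof}
Choose $\eps>0$ so that distinct critical values differ by more than $4\eps$, and put $L_v^\pm=f^{-1}(v\pm\eps)$ for each critical value $v$. The flow lines identify $f^{-1}[v-2\eps,v-\eps]$ with $L_v^-\times[v-2\eps,v-\eps]$, and there $X=(Xf)\partial_\tau$. Replace $X$ on this set by
\begin{equation*}
X_\sigma=(Xf)\Big(\partial_\tau+\beta(\tau)\sum_i\sigma_{v,i}Y_{v,i}\Big).
\end{equation*}
Here $\beta$ is supported in the open interval and has integral one, and the finitely many vector fields $Y_{v,i}$ span $TL_v^-$. The difference $Y=X_\sigma-X$ annihilates $f$. Hence for small $\sigma$ the field $X_\sigma$ is the negative gradient of $f$ for the metric dual to $g^{-1}+|df|^{-2}(Y\otimes X+X\otimes Y)$.

Fix $i_0,\dots,i_l$ such that the values $v_j=f(F_{i_j})$ strictly decrease. Consider the manifold of tuples $(q_j,q_j')_{j=1}^l$ with
\begin{equation*}
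q_j\in W^u(F_{i_{j-1}})\cap L^-_{v_{j-1}},\qquad q_j'\in W^s(F_{i_j})\cap L^+_{v_j},\qquad \pi_+q_j'=\pi_-q_{j+1}\quad(j<l).
\end{equation*}
It does not depend on $\sigma$. Let $h_j^\sigma$ be the map from $L^-_{v_{j-1}}$ to $L^+_{v_j}$ along the orbits of $X_\sigma$, on the open set where it is defined. The parameters $\sigma_{v_{j-1},i}$ move $h_j^\sigma(q_j)$ in all directions and do not affect the other maps $h_{j'}^\sigma$. By Sard's theorem, for almost every small $\sigma$ the map $(q_j,q'_j)_j\mapsto(h_j^\sigma(q_j),q_j')_j$ is transversal to the product of the diagonals, for each of the finitely many sequences.

Consider a solution of \eqref{Chain} for such an $X_\sigma$. If $q_j\in F$, then $\eta_{j-1}=\eta_j$ and $\zeta_j$ is determined linearly by $\eta_j$, so this index can be deleted. Move the remaining covectors to the levels $L^+_{v_j}$. They annihilate $X_\sigma$. By \eqref{Chain}, their restrictions to the levels form a conormal vector to the diagonals that annihilates the range of the differential of the above map. So they vanish, and Lemma~\ref{Dual} applies.
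\end{proof}

We also need a standard bound, which does not require transversality.

\begin{lemma}\label{Length}
There is $C>0$ such that every orbit segment from $q$ to $q'$ has length at most $C(f(q)-f(q'))^{1/2}$.
\end{lemma}

\begin{proof}
The Morse--Bott condition gives $\dist(f,f(F))\le C|df|^2$ on $M$. Use $f$ as a parameter on a nonconstant segment. Its length is then at most a constant times $\int_{f(q')}^{f(q)}\dist(\tau,f(F))^{-1/2}d\tau$, and $f(F)$ is finite.
\end{proof}

\section{Continuous expansions}\label{sec-Expansions}

In this section $\B$, $\B_j$, $\B_j'$ are Banach spaces. The letter $K$ denotes a closed subset of $\R$ that is bounded below and may be empty. The letter $S$ denotes a closed subset of $[0,\infty)$ with $0\in S$ and $S+S\subset S$.

Let $\mathcal E'_K(\B)$ be the space of $\B$-valued distributions of finite order with compact support in $K$. For such a distribution put $\check\mu(t)=\langle\mu,e^{-t\lambda}\rangle$, $t\in\R$. If $\mu$ has order $l$ and support in $[a,b]$, the Paley--Wiener estimate gives
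\begin{equation}\label{PW}
\|\check\mu(t)\|\le C(1+t)^le^{-at},\qquad \|\check\mu(-t)\|\le C(1+t)^le^{bt},\qquad t\ge0 .
\end{equation}

\begin{definition}
For $N\in\R\cup\{\infty\}$ let $\A_K^N(\B)$ be the space of continuous functions $h:[0,\infty)\to\B$ with the following property: for every $\nu<N$ there is $\mu\in\mathcal E'_K(\B)$ such that $h(t)=\check\mu(t)+O(e^{-\nu t})$.
\end{definition}

The next lemma shows that $h$ determines $\mu$ on $(-\infty,\nu)$.

\begin{lemma}\label{Unique}
If $\mu\in\mathcal E'_K(\B)$ and $\check\mu(t)=O(e^{-\nu t})$ as $t\to\infty$, then $\supp\mu\subset[\nu,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is scalar. The function $H(z)=\langle\mu,(z+\lambda)^{-1}\rangle$ is holomorphic off the real axis. For large $\Re z$ it is the Laplace transform of $\check\mu$, which is holomorphic in $\Re z>-\nu$. So the jump $H(-\lambda-i0)-H(-\lambda+i0)=2\pi i\,\mu$ vanishes for $\lambda<\nu$.
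\end{proof}

Products and convolutions are taken with respect to any continuous bilinear map $\B_1\times\B_2\to\B$, and $(h_1*h_2)(t)=\int_0^th_1(t-s)h_2(s)\,ds$.

\begin{proposition}\label{Calculus}
\begin{enumerate}[(a)]
\item Let $h_j\in\A^{N_j}_{K_j}$ and $h_j=O(e^{-c_jt})$ with $c_j\le N_j$, $j=1,2$. Then $h_1h_2\in\A^N_{K_1+K_2}$, where $N=\min(N_1+c_2,N_2+c_1)$.
\item Let $h\in\A_S^N(\B_1)$ and $h=O(e^{-ct})$ with $0<c\le N$. Let $\Theta$ be a smooth map into $\B$, defined near the closure of the range of $h$. Then $\Theta(h)\in\A^N_S$. If $\Theta'(0)=0$, then $\Theta(h)\in\A_S^{N+c}$.
\item If $h_j\in\A^N_{K_j}$, $j=1,2$, then $h_1*h_2\in\A^N_{K_1\cup K_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h_j=\check\mu_j+r_j$. The product $\check\mu_1\check\mu_2$ comes from the convolution of the two distributions, which is supported in $K_1+K_2$. Moreover
\begin{equation*}
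h_1h_2-\check\mu_1\check\mu_2=h_1r_2+r_1h_2-r_1r_2 .
\end{equation*}
This proves (a). Part (b) follows from (a) and Taylor's formula at $0$, the remainder of order $l$ being $O(e^{-lct})$.

For (c) fix $\nu<\nu'<N$ and take $r_j=O(e^{-\nu't})$. Then $r_1*r_2=O(e^{-\nu t})$. Next, $\check\mu_1*\check\mu_2=\check\mu$, where
\begin{equation*}
\langle\mu,\psi\rangle=-\Big\langle\mu_1\otimes\mu_2,\frac{\psi(\lambda_1)-\psi(\lambda_2)}{\lambda_1-\lambda_2}\Big\rangle .
\end{equation*}
The divided difference is smooth, and it vanishes near $\supp\mu_1\times\supp\mu_2$ if $\psi$ vanishes near $\supp\mu_1\cup\supp\mu_2$. Thus $\mu\in\mathcal E'_{K_1\cup K_2}$.

By symmetry it remains to treat $\check\mu_1*r_2$. Use a smooth cutoff to split $\mu_1=\mu'+\mu''$ with $\supp\mu'\subset(-\infty,\nu')$ and $\supp\mu''\subset(\nu,\infty)$. By \eqref{PW}, $\check\mu''*r_2=O(e^{-\nu t})$. Further,
\begin{equation*}
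(\check\mu'*r_2)(t)=\int_0^\infty\check\mu'(t-s)r_2(s)\,ds-\int_t^\infty\check\mu'(t-s)r_2(s)\,ds .
\end{equation*}
Both integrals converge by \eqref{PW}, and the second is $O(e^{-\nu't})$. The first comes from the distribution $\psi\mapsto\int_0^\infty\langle\mu',e^{s\lambda}\psi\rangle r_2(s)\,ds$, which belongs to $\mathcal E'_{K_1}$.
\end{proof}

The following proposition will deal with orbits that make several long stops.

\begin{proposition}\label{Simplex}
Let $c>0$ and $l\geq1$. For $i=1,\dots,k$ let $P_i\in\A^\infty_{S_i}(\B_i)$ satisfy $P_i(t)=P_i(\infty)+O(e^{-ct})$, and let $\kappa_i\in\A^\infty_{K_i}(\B_i')$ be bounded, where $K_i+S_i\subset K_i$. Let $\Phi$ be a $C^{kl}$ map from a neighborhood of the compact set $\prod_iP_i([0,\infty])$ to the space of bounded $k$-linear maps $\B_1'\times\dots\times\B_k'\to\B$. Then
\begin{equation*}
t\mapsto\int_{\substack{T_1+\dots+T_k=t\\ T_i\ge0}}\Phi\big(P_1(T_1),\dots,P_k(T_k)\big)\big[\kappa_1(T_1),\dots,\kappa_k(T_k)\big]\,dT_1\cdots dT_{k-1}
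\end{equation*}
belongs to $\A^{lc}_{K_1\cup\dots\cup K_k}(\B)$.
\end{proposition}

\begin{proof}
Let $\tau_i$ be the operation of taking the Taylor polynomial of degree $<l$ in the $i$th variable at $P_i(\infty)$. These operations commute, so
\begin{equation*}
\Phi=\sum_{I\subset\{1,\dots,k\}}\ \prod_{j\notin I}(1-\tau_j)\prod_{i\in I}\tau_i\,\Phi .
\end{equation*}
Fix $I$, and let $\Phi_\alpha$ be the Taylor coefficient of degree $\alpha_i<l$ in each of the variables $i\in I$. It is a function of the other variables. We claim that at the points $P_j(T_j)$, $j\notin I$,
\begin{equation}\label{Remainder}
\Big\|\prod_{j\notin I}(1-\tau_j)\Phi_\alpha\Big\|\le C\exp\Big(-lc\sum_{j\notin I}T_j\Big).
\end{equation}
By compactness there is $\rho>0$ such that the derivatives of $\Phi$ of order $\le kl$ are bounded on the product of the $\rho$-neighborhoods of the sets $P_i([0,\infty])$. Choose $T_0$ so that $\|P_j(T)-P_j(\infty)\|<\rho$ for $T\ge T_0$. In the variables with $T_j\ge T_0$ use the integral form of the remainder. In the others estimate the terms of $1-\tau_j$ separately. This gives \eqref{Remainder}.

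Now insert the bounded functions $\kappa_j$, $j\notin I$, and integrate over $\sum_{j\notin I}T_j=t$. The result is $O((1+t)^ke^{-lct})$, so it belongs to $\A^{lc}_\emptyset$. The term indexed by $I$ and $\alpha$ is its convolution with the functions
\begin{equation*}
\kappa_i\otimes\big(P_i-P_i(\infty)\big)^{\otimes\alpha_i},\qquad i\in I,
\end{equation*}
which take values in projective tensor products. If $I=\{1,\dots,k\}$, one only convolves the latter functions and applies a constant linear map. These functions lie in $\A^\infty_{K_i}$ by Proposition~\ref{Calculus}(a). Part (c) of that proposition completes the proof.
\end{proof}

\section{The local flow}\label{sec-LocalFlow}

Fix $c>0$ with $\lambda_j(y)\ge4c$ for all $j$ and all $y\in F$. Fix also a Hermitian metric on $E$. In an orthonormal frame $\X=X+G$ with a matrix $G$, and $G+G^*$ represents a globally defined endomorphism. Replacing $\X$ by $\X-s$, $s\in\R$, multiplies $U_t$ by $e^{-st}$ and translates $\Res$ by $s$. In the proofs up to the end of Section~\ref{sec-Spectrum} we may therefore assume that
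\begin{equation}\label{Normalization}
G+G^*\le-2 .
\end{equation}
We have $(U_tu)(q)=\Psi_t(q)u(\varphi_tq)$, where locally $\partial_t\Psi_t=\Psi_t\,(G\circ\varphi_t)=(X+G)\Psi_t$.

Let $p\in F$, and let $d$ be the dimension of $F$ at $p$. Choose coordinates $w=(x,y,\xi)$ centered at $p$ in which the local stable and unstable manifolds of $F$ are $\{\xi=0\}$ and $\{x=0\}$. After replacing $y$ by $\pi_+(x,y,0)+\pi_-(0,y,\xi)-y$, both $\pi_+$ and $\pi_-$ are given by $y$. The equations of the flow become
\begin{equation}\label{Fenichel}
\dot x=-A(w)x,\qquad \dot y=Q(w)(x,\xi),\qquad\dot\xi=B(w)\xi ,
\end{equation}
with $Q(w)$ bilinear. The eigenvalues of $A(0,y,0)$ and $B(0,y,0)$ together are the $\lambda_j(y)$, and $\tr B(0,y,0)=\Lambda(y)$. We arrange that $A_0=A(0)$ and $B_0=B(0)$ are diagonal.

After a dilation of the coordinates the chart contains $\{|x|,|y|,|\xi|\le3\}$, and $A-A_0$, $B-B_0$, $Q$ are as small as we please in $C^1$ on this set. Let $S$ be the additive semigroup generated by $0$ and the numbers $\lambda_j(y)$, $|y|\le3$, and put
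\begin{equation*}
K=S+\{\Lambda(y)-\gamma:|y|\le3,\ \gamma\in\spec G(0,y,0)\}.
\end{equation*}
Both sets are closed. Elements of $S$ below a given bound are sums of a bounded number of generators. Hence, given $N$ and $\delta>0$, a sufficiently strong dilation ensures that
\begin{equation}\label{Cluster}
K\cap(-\infty,N]\subset\Res+[-\delta,\delta].
\end{equation}

To avoid a boundary in $y$, we replace $y$ in $A$, $B$, $Q$, and $G$ by $\varrho(y)$. Here $\varrho\in C_c^\infty(\R^d;\R^d)$ is a fixed map with $|\varrho|\le3$ and $\varrho(y)=y$ for $|y|\le2$. The system is now defined for all $y\in\R^d$ and is unchanged for $|y|\le2$. Put
\begin{equation*}
\Omega=\{\theta=(a,b,a'):|a|\le1,\ b\in\R^d,\ |a'|\le1\}\subset\R^n .
\end{equation*}
We write $C^m$ for the space of vector or matrix functions on $\Omega$ with bounded continuous derivatives up to order $m$.

\begin{lemma}\label{BVP}
For $T\ge0$ and $\theta\in\Omega$ there is a unique solution of \eqref{Fenichel} on $[0,T]$ with $|x|,|\xi|\le3$ and
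\begin{equation*}
x(0)=a,\qquad y(0)=b,\qquad\xi(T)=a' .
\end{equation*}
It satisfies $|x|,|\xi|,|y-b|\le1$ and depends smoothly on $(T,\theta)$. For every multi-index $\alpha$, uniformly in $s$, $T$, and $\theta$,
\begin{equation}\label{BVPest}
|\partial_\theta^\alpha x(s)|\le C_\alpha e^{-2cs},\quad
|\partial_\theta^\alpha\xi(s)|\le C_\alpha e^{-2c(T-s)},\quad
|\partial_\theta^\alpha(y(s)-b)|\le C_\alpha e^{-cT}.
\end{equation}
The map $\theta\mapsto w(0)$ is an embedding with positive Jacobian.
\end{lemma}

\begin{proof}
We may assume $A,B\ge2c$ as quadratic forms. Then every solution with $|x|,|\xi|\le3$ satisfies $|x(s)|\le e^{-2cs}|a|$ and $|\xi(s)|\le e^{-2c(T-s)}|a'|$. Since $Q$ is small, it also satisfies $|y-b|\le1$. The problem is equivalent to
\begin{align*}
x(s)&=e^{-sA_0}a-\int_0^se^{-(s-\sigma)A_0}(A(w)-A_0)x\,d\sigma,\\
\xi(s)&=e^{-(T-s)B_0}a'-\int_s^Te^{-(\sigma-s)B_0}(B(w)-B_0)\xi\,d\sigma,\\
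y(s)-b&=\int_0^sQ(w)(x,\xi)\,d\sigma .
\end{align*}
Use the norms $\sup e^{2cs}|x|$, $\sup e^{2c(T-s)}|\xi|$, and $\sup|y-b|$. On the product of the balls of radius $2$ the right hand side is a contraction, uniformly in $T$. It is smooth in the unknowns and in $\theta$, and each of its derivatives is bounded uniformly in $T$. For the third equation this holds because $Te^{-2cT}$ is bounded. The implicit function theorem gives a unique fixed point whose $\theta$-derivatives are uniformly bounded in these norms. This proves the first two estimates in \eqref{BVPest}, and the third follows by differentiating the last equation.

The map $\theta\mapsto w(0)$ has the smooth left inverse $w\mapsto(x,y,\xi(\varphi_Tw))$. So it is an embedding, and the inverse function theorem gives smoothness in $(T,\theta)$. The Jacobian never vanishes and equals $1$ at $T=0$.
\end{proof}

We record the endpoints of this solution as
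\begin{equation*}
P_T^-(\theta)=w(0)=(a,b,\Xi),\qquad P_T^+(\theta)=w(T)=(0,b,a')+(Z,0).
\end{equation*}
Thus $\Xi=\xi(0)$ and $Z=(x(T),y(T)-b)$. We also put
\begin{equation*}
\kappa^0=\det(\partial_{a'}\Xi)\,\Psi_T(P_T^-).
\end{equation*}
These are smooth functions of $(T,\theta)$, independent of $b$ for large $|b|$. By \eqref{BVPest} and \eqref{Normalization}, the $\theta$-derivatives of $\Psi_T(P_T^-)$ of order $m$ are $O((1+T)^me^{-T})$. Hence, in every $C^m$,
\begin{equation}\label{APriori}
\Xi=O(e^{-cT}),\qquad Z=O(e^{-cT}),\qquad \kappa^0=O(1).
\end{equation}

\begin{lemma}\label{Transport}
Let $V_\xi=-A(a,b,\xi)a\cdot\partial_a+Q(a,b,\xi)(a,\xi)\cdot\partial_b$. Then
\begin{align}
\partial_T\Xi&=V_\Xi\Xi-B(a,b,\Xi)\Xi,\label{EqXi}\\
\partial_TZ&=V_\Xi Z+\big(0,Q(a,b,\Xi)(a,\Xi)\big),\label{EqZ}\\
\partial_T\kappa^0&=V_\Xi\kappa^0+\Gamma(a,b,\Xi,\nabla\Xi)\kappa^0,\label{EqKappa}
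\end{align}
where $\Gamma$ is smooth and $\Gamma(a,b,0,0)=G(a,b,0)-\tr B(a,b,0)$.
\end{lemma}

\begin{proof}
By uniqueness, the restriction of a solution to $[s,T]$ is the solution of duration $T-s$ with data $\theta_s=(x(s),y(s),a')$. Consequently
\begin{equation*}
\Xi(T-s,\theta_s)=\xi(s),\qquad Z(T-s,\theta_s)=(x(T),y(T)-y(s)).
\end{equation*}
Differentiation at $s=0$ gives \eqref{EqXi} and \eqref{EqZ}. In the same way, the identity $\frac{d}{ds}\Psi_{T-s}(w(s))=-G\,\Psi_{T-s}(w(s))$ shows that $\Psi_T(P_T^-)$ is annihilated by $\partial_T-V_\Xi-G(a,b,\Xi)$.

Write $V_\xi=\sum_iv_i\partial_i$. Differentiating \eqref{EqXi} in $a'$ we get
\begin{equation*}
(\partial_T-V_\Xi)\,\partial_{a'}\Xi=\Big(\sum_i\partial_i\Xi\otimes\partial_\xi v_i-\partial_\xi(B\xi)\Big)\Big|_{\xi=\Xi}\ \partial_{a'}\Xi .
\end{equation*}
Liouville's formula now gives \eqref{EqKappa}, with $\Gamma$ equal to $G$ plus the trace of the matrix in parentheses.
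\end{proof}

\section{The local expansion}\label{sec-LocalExpansion}

We keep the notation of the previous section. The linearizations of \eqref{EqXi}--\eqref{EqKappa} at $\Xi=0$ involve the vector field $V_0=-A(a,b,0)a\cdot\partial_a$. It contracts in $a$ and contains no derivatives in $b$ or $a'$.

\begin{lemma}\label{Linear}
Let $\Gamma_0(a,b)$ be a smooth matrix function, independent of $b$ for large $|b|$, with $\Gamma_0+\Gamma_0^*\le0$. Suppose that $S+\spec(-\Gamma_0(0,b))\subset K'$ for all $b$, where $K'\subset\R$ is closed and bounded below. Put $L=V_0+\Gamma_0$. Then for all finite $m$ and $N$ there is $m'$ such that
\begin{equation*}
e^{tL}\in\A^N_{K'}\big(\Lin(C^{m'},C^m)\big).
\end{equation*}
\end{lemma}

\begin{proof}
We have $(e^{tL}h)(\theta)=\Psi^0_t(a,b)\,h(\phi_t(a,b),b,a')$, where $\phi_t$ is the flow of $V_0$ and $\partial_t\Psi^0_t=\Psi_t^0\,\Gamma_0(\phi_t,b)$. By \eqref{BVPest} with $a'=0$, the map $\phi_t$ and all its derivatives are $O(e^{-2ct})$. Since $\Gamma_0+\Gamma_0^*\le0$, each derivative of $\Psi_t^0$ grows at most polynomially.

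Choose $l\ge1$ with $lc\ge N$, and let $Jh$ be the Taylor polynomial of $h$ in $a$ of degree $<l$ at $a=0$. Writing $(1-J)h=\sum_{|\alpha|=l}a^\alpha h_\alpha$ we find
\begin{equation}\label{Flat}
\|e^{tL}(1-J)h\|_{C^m}\le Ce^{-lct}\|h\|_{C^{m+l}} .
\end{equation}
With one more derivative on $h$, this operator is also norm continuous in $t$.

On polynomials in $a$ of degree $<l$ the operator $-JL$ acts as a matrix $\mathsf M(b)$. It is block triangular with respect to the degree, and its diagonal blocks are given by $A(0,b,0)a\cdot\partial_a-\Gamma_0(0,b)$. So the spectrum of $\mathsf M(b)$ lies in a fixed compact subset of $K'$. By Cramer's rule, each $b$-derivative of $(\mathsf M(b)-z)^{-1}$ is bounded by a power of $|\Im z|^{-1}$ for bounded $z$. The Dyn'kin--Helffer--Sj\"ostrand formula
\begin{equation*}
\psi(\mathsf M(b))=\frac1\pi\int_\C\bar\partial\tilde\psi(z)\,(\mathsf M(b)-z)^{-1}\,d\Re z\,d\Im z ,
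\end{equation*}
where $\tilde\psi$ is an almost analytic extension of sufficiently high order, shows that $\psi\mapsto\psi(\mathsf M)$ belongs to $\mathcal E'_{K'}(C^r)$ for every $r$. Hence $e^{-t\mathsf M}\in\A^\infty_{K'}(C^r)$ for every $r$.

Finally, $(\partial_t-L)e^{-t\mathsf M}J=-(1-J)Le^{-t\mathsf M}J$, and so
\begin{equation*}
e^{tL}=e^{-t\mathsf M}J+e^{tL}(1-J)+\int_0^te^{(t-s)L}(1-J)\,Le^{-s\mathsf M}J\,ds .
\end{equation*}
The assertion follows from \eqref{Flat} and Proposition~\ref{Calculus}(c).
\end{proof}

\begin{proposition}\label{LocalMaps}
For every $m$ we have $\Xi,Z\in\A_S^\infty(C^m)$ and $\kappa^0\in\A_K^\infty(C^m)$.
\end{proposition}

\begin{proof}
In this proof $\A^N_{K'}$ stands for $\bigcap_m\A^N_{K'}(C^m)$. Let $L$ and $K'$ be as in Lemma~\ref{Linear}, and let $h$ be one of the three functions. The flow of $V_0$ maps $\Omega$ into itself, so Duhamel's formula holds. With Lemma~\ref{Linear} and Proposition~\ref{Calculus}(c) it gives
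\begin{equation}\label{Duhamel}
(\partial_T-L)h\in\A^N_{K'}\quad\Longrightarrow\quad h\in\A^N_{K'} .
\end{equation}

Write \eqref{EqXi} as $(\partial_T-L)\Xi=\Theta(\Xi)$ with $L=V_0-B(a,b,0)$. The map $\Theta$ is smooth from $\{\Xi\in C^{m+1}:\sup|\Xi|<2\}$ to $C^m$, and it vanishes to second order at $0$. By \eqref{APriori}, $\Xi\in\A_S^c$. If $\Xi\in\A_S^N$ with $N\ge c$, then $\Theta(\Xi)\in\A_S^{N+c}$ by Proposition~\ref{Calculus}(b), and $\Xi\in\A_S^{N+c}$ by \eqref{Duhamel}. Thus $\Xi\in\A_S^\infty$.

Write \eqref{EqKappa} as $(\partial_T-L)\kappa^0=R(\Xi)\kappa^0$, now with $L=V_0+\Gamma(a,b,0,0)$. Lemma~\ref{Linear} applies with $K'=K$. The map $R$ is smooth with values in $\Lin(C^{m+1},C^m)$, and $R(0)=0$. So $R(\Xi)$ is of class $\A_S^\infty$ and is $O(e^{-cT})$. By \eqref{APriori}, $\kappa^0\in\A_K^0$. If $\kappa^0\in\A_K^N$ with $N\ge0$, then $R(\Xi)\kappa^0\in\A_K^{N+c}$ by Proposition~\ref{Calculus}(a), and $\kappa^0\in\A_K^{N+c}$ by \eqref{Duhamel}. Thus $\kappa^0\in\A_K^\infty$.

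The same induction applies to \eqref{EqZ} with $L=V_0$ and $K'=S$, because the last term of that equation lies in $\A_S^\infty$.
\end{proof}

We now collect what the global theory needs. The point $p$ need no longer be critical.

\begin{proposition}\label{LocalOperator}
Let $p\in M$, $N\in\R$, and $\delta>0$. There are a chart and a frame near $p$, a neighborhood $O_p$ of $p$, a product of closed balls $D\subset\R^n$, and maps $P_T=(P^-_T,P^+_T)$, $0\le T\le\infty$, from $D$ to pairs of points of the chart, with the following properties.
\begin{enumerate}[(a)]
\item Each $P_T$ is an embedding into one of the $n$-dimensional manifolds
\begin{equation*}
\{(q,\varphi_sq):q\in M\},\ s\ge0,\qquad\{(q,q')\in W^s(F_i)\times W^u(F_i):\pi_+q=\pi_-q'\}.
\end{equation*}
\item There are sets $S$ and $K$ as in Section~\ref{sec-Expansions}, with $K+S\subset K$ and \eqref{Cluster}, such that $P\in\A_S^\infty(C^m(D))$ and $P_T=P_\infty+O(e^{-cT})$ in $C^m(D)$ for every $m$.
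\item For $\chi,\chi'\in C_c^\infty(O_p)$ and $0\le T<\infty$,
\begin{equation}\label{Kernel}
(\chi U_T\chi'u)(q)=\int_D\delta_0\big(q-P_T^-(\theta)\big)\,\kappa_T(\theta)\,u\big(P_T^+(\theta)\big)\,d\theta ,
\end{equation}
where $\delta_0$ is the Dirac measure. For every $m$ the matrix function $\kappa$ is a bounded element of $\A_K^\infty(C^m(D))$, and it is supported in a fixed compact subset of the interior of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\in F$. Take the chart, the maps $P_T$, and the sets $S$, $K$ of Section~\ref{sec-LocalFlow}, and let $D=\{|a|,|b|,|a'|\le1\}$. Solutions with $\theta\in D$ remain in $|y|\le2$, so they are orbit segments of the original flow. The limit of $P_T$ is
\begin{equation}\label{Limit}
P_\infty^-(\theta)=(a,b,0),\qquad P_\infty^+(\theta)=(0,b,a').
\end{equation}
This proves (a), and (b) follows from \eqref{APriori} and Proposition~\ref{LocalMaps}.

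By Lemma~\ref{Length} we can choose $O_p$ so that every orbit segment with both ends in $O_p$ lies in $\{|x|,|y|,|\xi|<1/2\}$. Such a segment is the solution of Lemma~\ref{BVP} for exactly one $\theta$, and $\theta\in\frac12D$. The change of variables $q=P_T^-(\theta)$ gives \eqref{Kernel} with
\begin{equation*}
\kappa_T=\chi(P_T^-)\,\chi'(P_T^+)\,\kappa^0(T).
\end{equation*}
Now (c) follows from Propositions~\ref{LocalMaps} and \ref{Calculus}.

Let $p\notin F$. Take a chart centered at $p$ in which $X$ is the first coordinate vector $e_1$, and suppose it contains the closed ball of radius $4r$. Let $D$ be the ball of radius $r$, and put $P_T(\theta)=(\theta,\theta+\min(T,3r)e_1)$. Choose $O_p$ so that every orbit segment with both ends in $O_p$ lies in $\frac12D$. Then $\chi U_T\chi'=0$ for $T>r$, and all assertions hold with $S=\{0\}$ and $K=\emptyset$.
\end{proof}

\section{The global expansion}\label{sec-Global}

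From now on $(f,g)$ is assumed to be transversal. Let $\B_m$ be the Banach space of bounded bilinear forms in $(u,v)$, where $u$ and $v$ are of class $C^m$. We regard operators as such forms.

Fix $N$ and $\delta>0$, and cover $M$ by finitely many neighborhoods $O_j$ as in Proposition~\ref{LocalOperator}. By a \emph{local factor} we mean a family $T\mapsto\chi U_T\chi'$ with $\chi,\chi'\in C_c^\infty(O_j)$ for some $j$.

\begin{lemma}\label{Dyson}
The family $U_t$ is a finite sum of convolutions of local factors.
\end{lemma}

\begin{proof}
Let $(\chi_j)$ be a subordinate partition of unity, and let $\chi_j'\in C_c^\infty(O_j)$ equal $1$ near $\supp\chi_j$. Integrate the identity
\begin{equation*}
\frac d{ds}\,\chi_jU_s\chi_j'U_{t-s}=\chi_jU_s(X\chi_j')U_{t-s}
\end{equation*}
over $[0,t]$ and sum over $j$. We obtain $U=U'+R*U$, where
\begin{equation*}
U'_t=\sum_j\chi_jU_t\chi_j',\qquad R_t=-\sum_j\chi_jU_t(X\chi_j').
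\end{equation*}
The supports of $\chi_j$ and $X\chi_j'$ are disjoint. By Lemma~\ref{Length}, $f$ drops by at least a fixed positive amount along every orbit segment from the first to the second. Since $f$ is bounded, there is $k$ such that $R_{t_1}\cdots R_{t_k}=0$ for all $t_1,\dots,t_k\ge0$. Hence $U=U'+R*U'+\dots+R^{*(k-1)}*U'$.
\end{proof}

Fix $k$ local factors, with data $D_i$, $P_i(T)$, $\kappa_i(T)$, $S_i$, $K_i$. For a tuple $P=(P_1,\dots,P_k)$ of maps from the $D_i$ to pairs of points of the respective charts, put
\begin{equation*}
\Sigma(P)=\Big\{\theta\in\prod_iD_i:P_i^+(\theta_i)=P_{i+1}^-(\theta_{i+1})\text{ in }M\text{ for }i<k\Big\}.
\end{equation*}
Near $\Sigma(P)$ this is the zero set of the map
\begin{equation*}
H_P(\theta)=\big(P_i^+(\theta_i)-P^-_{i+1}(\theta_{i+1})\big)_{i<k}\in\R^{n(k-1)},
\end{equation*}
the $i$th difference being computed in the chart of the factor $i+1$.

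\begin{lemma}\label{Submersion}
Let $T_1,\dots,T_k\in[0,\infty]$ and $P=(P_1(T_1),\dots,P_k(T_k))$. Then $H_P$ is a submersion at every point of $\Sigma(P)$.
\end{lemma}

\begin{proof}
At such a point write $P_i(\theta_i)=(z_{i-1},z_i)$. An element of the cokernel of $dH_P$ is a family $\zeta_i\in T^*_{z_i}M$ with $\zeta_0=\zeta_k=0$ and
\begin{equation*}
(P_i^-)^*\zeta_{i-1}=(P_i^+)^*\zeta_i,\qquad i=1,\dots,k .
\end{equation*}
If $P_i$ parametrizes the graph of $\varphi_s$, this says that $\zeta_{i-1}=\varphi_s^*\zeta_i$. Otherwise call $i$ a break. By \eqref{Limit}, the condition at a break is that
\begin{equation*}
\zeta_{i-1}|_{TW^s}=\pi_+^*\eta,\qquad\zeta_i|_{TW^u}=\pi_-^*\eta
\end{equation*}
for some $\eta\in T^*F$.

The covectors before the first break and after the last one vanish, and so do the first and the last $\eta$. This settles the case of at most one break. Between two consecutive breaks the points $z_i$ lie on one orbit, and the $\zeta_i$ are carried to each other by the flow. Choosing one index in each such stretch gives a solution of \eqref{Chain}, which vanishes by Lemma~\ref{Dual}.
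\end{proof}

\begin{lemma}\label{Composition}
The convolution of the $k$ local factors belongs to $\A^N_{K_1\cup\dots\cup K_k}(\B_m)$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth function with compact support in the interior of $\prod D_i$, equal to $1$ on the product of the compact sets that support the $\kappa_i(T)$. Let $g_i$ be the change of frame between the factors $i$ and $i+1$, evaluated at $P_i^+(\theta_i)$. For maps $P_i$ and matrix functions $\kappa_i$ on $D_i$ define
\begin{multline}\label{Phi}
\Phi(P)[\kappa_1,\dots,\kappa_k](u,v)\\
=\int\omega\,\delta_0(H_P)\,\big\langle\kappa_1g_1\kappa_2\cdots g_{k-1}\kappa_k\,u(P_k^+),\,v(P_1^-)\big\rangle\,d\theta .
\end{multline}
By Lemma~\ref{Submersion} and compactness, this makes sense for $P$ in a neighborhood of $\prod_iP_i([0,\infty])$ in $\prod_iC^{m-1}(D_i)$, $m\geq3$. By \eqref{Kernel}, its value at $P_i=P_i(T_i)$ and $\kappa_i=\kappa_i(T_i)$ is the product of the local factors at the times $T_1,\dots,T_k$.

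We claim that $\Phi$ is of class $C^{m-2}$ with values in the bounded multilinear maps $\prod_iC^m(D_i)\to\B_m$. Work near a given $P^0$. A partition of unity reduces us to a small neighborhood of a point of $\Sigma(P^0)$. There we can split $\theta=(\theta',\theta'')$ so that $\partial_{\theta''}H_P$ is invertible. The evaluation map $(P,\theta)\mapsto P(\theta)$ is of class $C^{m-1}$. By the implicit function theorem, $\Sigma(P)$ is a graph $\theta''=\vartheta(\theta',P)$ with $\vartheta$ of class $C^{m-1}$. The integral becomes an integral in $\theta'$ with the factor $|\det\partial_{\theta''}H_P|^{-1}$, which is of class $C^{m-2}$ in $(\theta',P)$. Finally, evaluation at a point is a $C^{m-1}$ function of the point with values in the dual of $C^m$. The claim follows.

Choose $l\ge1$ with $lc\ge N$ and $m\ge kl+2$, and apply Proposition~\ref{Simplex}.
\end{proof}

\begin{theorem}[Expansion Theorem]\label{Expansion}
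Let $f$ be a Morse--Bott function, let $(f,g)$ be transversal, and let $\Res$ be given by \eqref{ResSet}. For smooth $u$ and $v$ there is a unique distribution $\mu_{u,v}\in\mathcal D'(\R)$, supported in $\Res$, with the following property. If $N\in\R$ and $\chi\in C_c^\infty(\R)$ equals $1$ near $\Res\cap(-\infty,N]$, then
\begin{equation}\label{MainEstimate}
\big|\Cor_{u,v}(t)-\langle\mu_{u,v},\chi(\lambda)e^{-t\lambda}\rangle\big|\le Ce^{-Nt}\|u\|_{C^m}\|v\|_{C^m},\qquad t\ge0,
\end{equation}
with $C$ and $m$ independent of $u$ and $v$. For each $\psi\in C_c^\infty(\R)$ the bilinear form $(u,v)\mapsto\langle\mu_{u,v},\psi\rangle$ is continuous.
\end{theorem}

\begin{proof}
Let $\nu\in\R$ and $\delta>0$, and apply Lemmas~\ref{Dyson} and \ref{Composition} with $N=\nu+1$. They give an integer $m$ and a compactly supported $\B_m$-valued distribution $\mu^{\nu,\delta}$ of finite order such that
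\begin{equation*}
U_t=\check\mu^{\nu,\delta}(t)+O(e^{-\nu t})\text{ in }\B_m,\qquad
\supp\mu^{\nu,\delta}\cap(-\infty,\nu]\subset\Res+[-\delta,\delta].
\end{equation*}
By Lemma~\ref{Unique}, any two of these distributions agree below the smaller value of $\nu$, in the space $\B_m$ with the larger $m$. They therefore define a distribution $\mu$ on $\R$, which on each bounded interval has finite order and takes values in some $\B_m$. Since $\delta$ is arbitrary and $\Res$ is closed, $\supp\mu\subset\Res$. Let $\mu_{u,v}$ be the value of $\mu$ at $(u,v)$.

Given $N$ and $\chi$, take $\nu>N$. Then $\mu^{\nu,\delta}-\chi\mu$ has compact support in $(N,\infty)$, so \eqref{MainEstimate} follows from \eqref{PW}. Uniqueness follows from Lemma~\ref{Unique}.
\end{proof}

\section{The spectrum and the resolvent}\label{sec-Spectrum}

We show next that no point of $\Res$ is superfluous.

\begin{theorem}[Resonance Spectrum]\label{Spectrum}
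Under the assumptions of Theorem~\ref{Expansion}, $\supp\mu_{u,v}=\Res$ for all $(u,v)$ in a dense $G_\delta$ set of smooth pairs.
\end{theorem}

\begin{proof}
Let $I$ be an open interval that meets $\Res$. It suffices to find $\psi\in C_c^\infty(I)$ for which the continuous bilinear form $\langle\mu_{u,v},\psi\rangle$ is not zero. Indeed, it is then nonzero on an open dense set, and we can apply Baire's theorem to the intervals with rational endpoints.

Let $\lambda_0\in I\cap\Res_p$, and use the coordinates of Section~\ref{sec-LocalFlow} at $p$. Then
\begin{equation*}
\lambda_0=\Lambda(p)-\gamma+\sum_j\alpha_j(A_0)_{jj}+\sum_j\beta_j(B_0)_{jj}
\end{equation*}
for some multi-indices $\alpha$, $\beta$ and some eigenvalue $\gamma$ of $G(p)$. Choose an eigenvector $u_0$ for $\gamma$ and a covector $v_0$ with $\langle u_0,v_0\rangle=1$. Let $\chi\in C_c^\infty(O_p)$ equal $1$ near $p$. For smooth functions $h_1$ and $h_2$ put
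\begin{equation*}
u=\chi\,x^\alpha h_1(\xi)\,u_0,\qquad v=\chi\,\xi^\beta h_2(x,y)\,v_0\,|dw| .
\end{equation*}
By \eqref{Kernel} with $\chi'=\chi$,
\begin{equation*}
\Cor_{u,v}(T)=\int_Dh_1(a')h_2(a,b)\,\rho_T(\theta)\,d\theta,\qquad
\rho_T=x(T)^\alpha\,\xi(0)^\beta\,\langle\kappa_Tu_0,v_0\rangle .
\end{equation*}
The function $\rho$ lies in $\A_K^\infty(C^m(D))$, where we take $m=|\alpha|+|\beta|$. By Lemma~\ref{Unique} it determines a $C^m(D)$-valued distribution $\mu_\rho$.

Suppose that all $\mu_{u,v}$ vanish on $I$. The products $h_1h_2$ span a dense subspace of $C(D)$, so $\mu_\rho$ vanishes on $I$. The same is then true of the distribution determined by $\partial_a^\alpha\partial_{a'}^\beta\rho_T(0)$. Now for $b=0$ and fixed $T$,
\begin{equation*}
x(T)=e^{-TA_0}a+O(|\theta|^2),\qquad \xi(0)=e^{-TB_0}a'+O(|\theta|^2),
\end{equation*}
and $\kappa_T(0)=e^{-T\Lambda(p)}e^{TG(p)}$. Hence $\partial_a^\alpha\partial_{a'}^\beta\rho_T(0)=\alpha!\,\beta!\,e^{-\lambda_0T}$. The corresponding distribution is a nonzero point mass at $\lambda_0\in I$, a contradiction.
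\end{proof}

For large $\Re z$ put
\begin{equation*}
\widehat\Cor_{u,v}(z)=\int_0^\infty e^{-zt}\Cor_{u,v}(t)\,dt=\int_M\langle(z-\X)^{-1}u,v\rangle .
\end{equation*}

\begin{corollary}[Continuation of the Resolvent]\label{Resolvent}
\begin{enumerate}[(a)]
\item The function $\widehat\Cor_{u,v}$ extends holomorphically to $\C\setminus(-\Res)$. On bounded sets it is bounded by a constant times a power of $|\Im z|^{-1}$, and
\begin{equation*}
\widehat\Cor_{u,v}(-\lambda-i0)-\widehat\Cor_{u,v}(-\lambda+i0)=2\pi i\,\mu_{u,v}(\lambda).
\end{equation*}
\item It extends meromorphically to $\C$ for all $u$ and $v$ if and only if the eigenvalues of the Hessian and of $G$ are locally constant on $F$.
\item If the eigenvalues of the Hessian are not locally constant, then $\Res$ contains a half-line.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{MainEstimate}, $\widehat\Cor_{u,v}(z)-\langle\mu_{u,v},\chi(\lambda)(z+\lambda)^{-1}\rangle$ is holomorphic in $\Re z>-N$. This proves (a).

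If the eigenvalues are locally constant, then $\Res$ is discrete. In that case $\chi\mu_{u,v}$ is a finite sum of derivatives of point masses, and the extension is meromorphic. Conversely, a meromorphic extension forces $\supp\mu_{u,v}$ to be discrete by (a), so $\Res$ is discrete by Theorem~\ref{Spectrum}. Order the eigenvalues of the Hessian and of $G$ by size, so that they are continuous on each $F_i$. Every function $\Lambda-\gamma+\sum\alpha_j\lambda_j$ is then constant on $F_i$. Taking differences, we find that each $\lambda_j$ is constant, and then so are $\Lambda$ and each $\gamma$. This proves (b).

For (c), let $\lambda_j$ have range $[a,b]$ on $F_i$, with $a<b$. The range of $\Lambda-\gamma+l\lambda_j$ contains $[la+C,lb-C]$ with $C$ independent of $l$. For large $l$ consecutive intervals overlap.
\end{proof}

\section{Differential forms}\label{sec-Forms}

Let $\X$ be the Lie derivative along $X$, so that $U_t=\varphi_t^*$. We no longer impose \eqref{Normalization}. On $T^*_yM$ the endomorphism $G(y)$ has the eigenvalues $-\lambda_j(y)$ in the stable directions, $\lambda_j(y)$ in the unstable directions, and $0$ along $F$. Suppose that $F$ has dimension $d$ and index $r$ at $y$. Taking exterior powers in \eqref{ResSet}, we find that for $k$-forms $\Res_y$ consists of the numbers $\sum\alpha_j\lambda_j(y)$, $\alpha_j\in\N_0$, in which at least $r-k$ unstable and at least $k-r-d$ stable coefficients are nonzero.

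On the full exterior algebra there is no restriction on the $\alpha_j$. The smallest positive element of $\Res$ is then
\begin{equation*}
\lambda_*=\min_{y\in F}\min_j\lambda_j(y).
\end{equation*}

\begin{theorem}[Convergence Theorem]\label{Convergence}
Let $(f,g)$ be transversal. For every smooth form $u$ the limit $\Pi u=\lim_{t\to\infty}\varphi_t^*u$ and the integral $\mathcal Hu=-\int_0^\infty\varphi_t^*\iota_Xu\,dt$ exist as currents, and
\begin{equation*}
u-\Pi u=d\mathcal Hu+\mathcal Hdu .
\end{equation*}
There are $C$, $l$, and $m$ such that
\begin{equation*}
|\langle\varphi_t^*u-\Pi u,v\rangle|\le C(1+t)^le^{-\lambda_*t}\|u\|_{C^m}\|v\|_{C^m},\qquad t\ge0 .
\end{equation*}
The number $\lambda_*$ cannot be replaced by a larger one.
\end{theorem}

\begin{proof}
We first show that $\langle\varphi_t^*\iota_Xu,v\rangle$ decays exponentially. By Lemma~\ref{Dyson} it suffices to consider a product of $k$ local factors at times $T_1,\dots,T_k$. Let $\mathcal I(T_1,\dots,T_k)$ be its value at $(\iota_Xu,v)$. We shall prove that $\mathcal I=O(e^{-c(T_1+\dots+T_k)})$.

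Use the frames of coordinate forms $dw_I$. Up to sign, the entries of $\kappa$ in \eqref{Kernel} are the coefficients of the $n$-forms
\begin{equation*}
\chi(P^-)\,\chi'(P^+)\,(P^+)^*dw_I\wedge(P^-)^*dw_J .
\end{equation*}
So $\kappa\in C^m(D)$ is a smooth function of $P\in C^{m+1}(D)$. By the proof of Lemma~\ref{Composition} with $m$ large, $\mathcal I$ is a $C^k$ function of $(P_1(T_1),\dots,P_k(T_k))$. In particular it extends continuously to $[0,\infty]^k$.

We claim that $\mathcal I=0$ whenever some $T_i=\infty$. The contraction $\iota_X$ commutes with the local factors. Hence $\mathcal I$ is also given by \eqref{Phi} with the form $u$ and with $\kappa_i$ replaced by $\kappa_i\,\iota_{X(P_i^+)}$. It is enough to see that this matrix vanishes at $T_i=\infty$. For a factor centered at a regular point, $\kappa_\infty=0$. For a factor centered at a critical point, consider the vector field $Y=B(0,b,a')a'\cdot\partial_{a'}$ on $D$. By \eqref{Limit}, $dP_\infty^+Y=X$ and $dP_\infty^-Y=0$. For forms $u_1$ and $u_2$ whose degrees add up to $n+1$ we therefore have
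\begin{equation*}
(P_\infty^+)^*\iota_Xu_1\wedge(P^-_\infty)^*u_2=\iota_Y\big((P^+_\infty)^*u_1\wedge(P_\infty^-)^*u_2\big)=0 ,
\end{equation*}
because $D$ has dimension $n$. This proves the claim.

The claim says that $\mathcal I=\prod_i(1-\tau_i)\mathcal I$, where $\tau_i$ is as in the proof of Proposition~\ref{Simplex} with $l=1$. The bound for $\mathcal I$ now follows from \eqref{Remainder}.

Thus $\mathcal H$ is well defined. Integrating Cartan's formula
\begin{equation*}
\partial_t\varphi_t^*u=d\varphi_t^*\iota_Xu+\varphi_t^*\iota_Xdu
\end{equation*}
gives the existence of $\Pi$ and the homotopy formula.

Finally, apply \eqref{MainEstimate} with $N>\lambda_*$. The distribution $\chi\mu$ is the sum of a part supported at $0$ and a part supported in $[\lambda_*,\infty)$. By \eqref{PW} the second part contributes $O((1+t)^le^{-\lambda_*t})$. The first contributes a polynomial in $t$, which must be the constant $\langle\Pi u,v\rangle$ because the correlation converges. This proves the estimate. With a larger exponent, Lemma~\ref{Unique} would give $\lambda_*\notin\supp\mu_{u,v}$ for all $u$ and $v$, contrary to Theorem~\ref{Spectrum}.
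\end{proof}

\end{document}
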